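\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\bX{\mathbf{X}}\def\bY{\mathbf{Y}}\def\bF{\mathbf{F}}
\def\bx{\mathbf{x}}\def\by{\mathbf{y}}\def\bff{\mathbf{f}}
\def\mf{\mathcal{F}}\def\ms{\mathcal{S}}\def\e{\mathbb{E}}
\def\tv#1{\left\|#1\right\|}
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Interactive Channel Simulation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Yassaee, Gohari and Aref on the rates of communication and common randomness that two terminals need to simulate a channel in $r$ rounds. In each round the speaker finds the smallest weighted entry of a random table and names its column. Averaged over the tables, this rule samples the desired distribution exactly. The tables are then fixed one round at a time, and each step is controlled by a variance bound. No distributed binning theorem, Slepian--Wolf theorem or Fourier--Motzkin elimination is needed. We also shorten the converse, and obtain cardinality bounds that do not grow with the round number.
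\end{abstract}

\section{Introduction}
Separated terminals can produce correlated outputs by talking or by sharing randomness, and channel simulation asks how these resources trade against each other. Wyner \cite{wyner} treated shared randomness alone. Bennett et al.\ \cite{bsst} found the cost of one-way communication when shared randomness is free, and the full one-way tradeoff appears in \cite{cuff,bdhsw}. Gohari and Anantharam \cite{ga} posed the interactive problem, which contains interactive function computation \cite{ma}. Yassaee, Gohari and Aref \cite{yga} solved it for every number $r$ of rounds. See \cite{stw} for a survey of the area.

The only earlier proof of the full theorem that we know is the one in \cite{yga}. Its direct part rests on the multi-source theorem on output statistics of random binning \cite{osrb} and on the Slepian--Wolf theorem. It compares three random pmfs by induction on the rounds, and then eliminates $2r$ auxiliary rates. Results on protocol compression \cite{br,pt} reproduce the entire transcript of a protocol and do not give the optimal amount of common randomness.

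Our direct part uses two known lemmas, each proved below in a few lines. One is the finite case of the Poisson matching lemma, in the form that Li and Anantharam \cite{la}, building on \cite{le}, used for Wyner--Ziv coding. The other is the basic soft covering lemma \cite{wyner,hv,cuff}. We use the latter to replace unlimited shared randomness by a short list of samples. That idea goes back to Newman \cite{newman}, and related reductions of randomness appear in \cite{bdhsw,pt}. Our contribution is the observation that this replacement can be made \emph{separately in each round}, at exactly the optimal rate, and that the errors simply add. The multi-round analysis then becomes one telescoping sum.

Our converse is a streamlined form of the one in \cite{yga} and uses the same auxiliary variables, which are of the type introduced by Kaspi \cite{kaspi}. One factorization gives all the Markov chains, and one linear program gives the cardinality bounds.

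Section \ref{sec:problem} sets up the problem and Section \ref{sec:main} states the results. Sections \ref{sec:ach} and \ref{sec:conv} contain the two directions of the proof.

\textbf{Notation}: We write $X=(X_1,X_2)$, $Y=(Y_1,Y_2)$, $F_{[1:i]}=(F_1,\dots,F_i)$ and $F=F_{[1:r]}$. Bold letters are blocks of length $n$, as in $\bX_1=(X_1(1),\dots,X_1(n))$. A single-letter pmf with bold arguments is its $n$-fold product. The index $(i)$ equals $1$ for odd $i$ and $2$ for even $i$, so in round $i$ terminal $(i)$ is the \emph{speaker} and terminal $(i+1)$ is the \emph{listener}. Total variation is $\tv{p-p'}=\frac12\sum|p-p'|$, logarithms are binary, and $h_b$ is the binary entropy function. Pmfs conditioned on null events are chosen arbitrarily.

\section{Problem Statement}\label{sec:problem}
Fix a pmf $q(x)q(y|x)$ on finite alphabets and let $N=|\mathcal X_1||\mathcal X_2||\mathcal Y_1||\mathcal Y_2|$. Terminal $k$ observes $\bX_k$, where $\bX\sim q(\bx)$. Both terminals see a string $\omega$ of $\lfloor nR_0\rfloor$ fair bits, independent of $\bX$. An $(n,R_0,R_{12},R_{21})$ code with $r$ rounds has
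\begin{itemize}
\item randomized encoders $\tilde p(c_i|c_{[1:i-1]},\bx_{(i)},\omega)$ for $i\in[1:r]$, producing messages $C_i$ in finite sets,\footnote{Countable sets give the same region. Choose for each $C_i$ a finite set of probability at least $1-1/n$. Replace the first message outside its set, and all later messages, by a special symbol. This adds at most $r/n$ to the error and at most one bit to each $H(C_i)$.}
\item randomized decoders $\tilde p(\by_k|c_{[1:r]},\bx_k,\omega)$ for $k=1,2$,
\end{itemize}
and obeys $\sum_{i\text{ odd}}H(C_i)\le nR_{12}$ and $\sum_{i\text{ even}}H(C_i)\le nR_{21}$. Its \emph{error} is $\tv{\tilde p(\bx,\by)-q(\bx,\by)}$, where $\tilde p(\bx,\by)$ is the pmf that it induces.

\begin{definition}
A triple $(R_0,R_{12},R_{21})$ is achievable if it admits codes whose error tends to zero as $n\to\infty$. The closure of the set of such triples is the simulation rate region.
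\end{definition}

\begin{definition}[Empirical coordination \cite{cpc}]
The empirical coordination region is defined in the same way, with $R_0=0$ and with the weaker demand that the empirical pmf of $(\bX,\bY)$ converge to $q$ in probability.
\end{definition}

\section{Main Results}\label{sec:main}
Call $p(x,f,y)$ a \emph{protocol pmf} if the alphabets $\mf_i$ are finite, $X\sim q(x)$, and
\begin{equation}\label{eq:markov}
F_i-F_{[1:i-1]}X_{(i)}-X_{(i+1)}\quad(i\in[1:r]),\qquad Y_1-FX_1-X_2Y_2,\qquad Y_2-FX_2-X_1Y_1 .
\end{equation}
Equivalently,
\begin{equation}\label{eq:factor}
p(x,f,y)=q(x)\Big[\prod_{i=1}^rp(f_i|f_{[1:i-1]},x_{(i)})\Big]p(y_1|f,x_1)\,p(y_2|f,x_2).
\end{equation}
Let $T(r)$ consist of the protocol pmfs with $p(x,y)=q(x,y)$ and
\begin{equation}\label{eq:card}
|\mf_1|\le N+3,\qquad |\mf_i|\le N\prod_{j<i}|\mf_j|+2\quad(i>1).
\end{equation}
To a protocol pmf we attach the four numbers
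\[
I_1=I(X_1;F|X_2),\quad I_2=I(X_2;F|X_1),\quad I_3=I(F_1;Y|X),\quad I_4=I(F;Y|X).
\]

\begin{theorem}[Channel simulation \cite{yga}]\label{thm:main}
The simulation rate region equals the set $\ms(r)$ of non-negative triples that satisfy, for some $p\in T(r)$,
\begin{equation}\label{eq:region}
\begin{aligned}
R_{12}&\ge I_1, &\qquad R_0+R_{12}&\ge I_1+I_3,\\
R_{21}&\ge I_2, & R_0+R_{12}+R_{21}&\ge I_1+I_2+I_4 .
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
The proof shows that the second bound in \eqref{eq:card} can be replaced by $|\mf_i|\le N+2$.
\end{remark}

\begin{theorem}[Empirical coordination \cite{yga}]\label{thm:emp}
The empirical coordination region consists of the pairs with $R_{12}\ge I_1$ and $R_{21}\ge I_2$ for some $p\in T(r)$.
\end{theorem}
Theorem \ref{thm:emp} is a by-product of the proof of Theorem \ref{thm:main}; see Appendix \ref{apx:emp}.

\section{Achievability}\label{sec:ach}
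\subsection{Sampling from random tables}
\subsubsection{Description of the proof technique}
Round $i$ has two costs,
\[
a_i=I(F_i;X_{(i)}|F_{[1:i-1]}X_{(i+1)}),\qquad b_i=I(F_i;Y|F_{[1:i-1]}X).
\]
With one shared random table, the speaker can sample $\bF_i$ exactly and convey it at rate $a_i$. A fixed list of about $2^{nb_i}$ tables, with a shared random index, serves equally well as far as $(\bX,\bY)$ is concerned. Once the lists are fixed, the transcript $\bF$ may be far from i.i.d. This does no harm. Our bound on the error caused by round $i$ is linear in the law of the earlier transcript, and that law is exact on average.

\subsubsection{Main tools}
An $\mf\times M$ \emph{table} is an array $Z(f,m)$, $f\in\mf$, $m\in[1:M]$, of independent exponential random variables of mean one. We set $z/0=\infty$ and break ties, which have probability zero, in a fixed order.

\begin{lemma}[Matching \cite{la}]\label{le:match}
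Let $\alpha,\beta$ be pmfs on a finite set $\mf$, let $Z$ be an $\mf\times M$ table, and put
\begin{equation}\label{eq:rule}
(F,K)=\argmin_{(f,m)}\frac{Z(f,m)}{\alpha(f)},\qquad \hat F=\argmin_f\frac{Z(f,K)}{\beta(f)} .
\end{equation}
Then $F\sim\alpha$ and $\Pr(\hat F\ne F)\le\e\min\big\{1,\frac{\alpha(F)}{M\beta(F)}\big\}$.
\end{lemma}
\begin{proof}
Fix a cell $k=(f,m)$ with $\alpha(f)>0$. For numbers $c(l)\ge0$ indexed by the cells, with $c(k)=1$,
\[
\Pr\big(Z(l)>c(l)Z(k)\text{ for all }l\ne k\big)=\int_0^\infty e^{-z\sum_lc(l)}\,dz=\frac1{\sum_lc(l)}.
\]
The event $(F,K)=k$ corresponds to $c(f',m')=\alpha(f')/\alpha(f)$, so it has probability $\alpha(f)/M$. Hence $F\sim\alpha$. If $\beta(f)>0$, requiring also $\hat F=f$ changes only column $m$, where $c(f',m)$ becomes $\max\{\alpha(f')/\alpha(f),\beta(f')/\beta(f)\}$. This adds at most $1/\beta(f)$ to the sum. With $\rho=\alpha(f)/(M\beta(f))$ we get $\Pr(\hat F=f\,|\,(F,K)=k)\ge1/(1+\rho)\ge1-\rho$. If $\beta(f)=0$, we bound the conditional error probability by $1$.
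\end{proof}

\begin{lemma}[Soft covering \cite{wyner,hv,cuff}]\label{le:cover}
Let $(F,Y)\sim\pi$ on finite sets, and let $\Phi_1,\dots,\Phi_L$ be independent copies of $F$. For every $\gamma>0$,
\[
\e\Big\|\frac1L\sum_{j=1}^L\pi(y|\Phi_j)-\pi(y)\Big\|\le\Pr\Big(\frac{\pi(Y|F)}{\pi(Y)}>\gamma\Big)+\frac12\sqrt{\frac\gamma L}.
\]
\end{lemma}
\begin{proof}
Write $\pi(y|f)=s(f,y)+t(f,y)$, where $s(f,y)=\pi(y|f)\mathbf 1\{\pi(y|f)\le\gamma\pi(y)\}$. Since $\e\,s(F,y)^2\le\gamma\pi(y)^2$, the average of the $s(\Phi_j,y)$ has standard deviation at most $\pi(y)\sqrt{\gamma/L}$. The average of the $t(\Phi_j,y)$ has mean absolute deviation at most $2\,\e\,t(F,y)$. Add these bounds, sum over $y$ and divide by two.
\end{proof}

\subsection{Achievability proof of Theorem \ref{thm:main}}
Let a non-negative triple satisfy \eqref{eq:region} for a protocol pmf $p$ with $p(x,y)=q(x,y)$. Fix $\delta>0$ and let $n\ge4/\delta$. It suffices to achieve the triple with each rate increased by $2r\delta$. We describe the code, analyze it with random tables, and then fix the tables.

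\medskip
\emph{Part (1) of the proof: The code.}
Put $M_i=2^{\lceil n(a_i+\delta)\rceil}$ and $L_i=2^{\lceil n(b_i+\delta)\rceil}$. The codebook of round $i$ is a list $Z_i=(Z_{i,1},\dots,Z_{i,L_i})$ of $\mf_i^n\times M_i$ tables. All tables are drawn independently.

The terminals need independent uniform indices $J_i\in[1:L_i]$. The chain rule and \eqref{eq:markov} give
\[
I_1=\sum_{i\text{ odd}}a_i,\qquad I_2=\sum_{i\text{ even}}a_i,\qquad I_3=b_1,\qquad I_4=\sum_ib_i .
\]
Thus \eqref{eq:region} says that the spare rates $\sigma_1=R_{12}-I_1$ and $\sigma_2=R_{21}-I_2$ are non-negative and that
\begin{equation}\label{eq:spare}
R_0+\sigma_1\ge b_1,\qquad R_0+\sigma_1+\sigma_2\ge b_1+\dots+b_r .
\end{equation}
Terminal $k$ draws $\lfloor n\sigma_k\rfloor$ fair bits and attaches them to its first message. Concatenate the $\lfloor n(R_0+2r\delta)\rfloor$ bits of $\omega$, the bits of terminal 1 and the bits of terminal 2. Read $J_1,J_2,\dots,J_r$ from consecutive segments of this string. By \eqref{eq:spare} and $n\delta\ge4$, the string is long enough and $J_1$ uses no bit of terminal 2. (So those bits are not needed when $r=1$.) Hence the speaker of round $i$ knows $J_i$ before speaking, and the listener knows it once the message arrives.

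Each terminal keeps its own copy of the transcript. In round $i$ they apply the rule \eqref{eq:rule} to the table $Z_{i,J_i}$, with
\begin{equation}\label{eq:ab}
\alpha=p(\bff_i|\bF_{[1:i-1]},\bX_{(i)}),\qquad\beta=p(\bff_i|\bF_{[1:i-1]},\bX_{(i+1)}),
\end{equation}
each using its own copy of $\bF_{[1:i-1]}$. The speaker finds $(\bF_i,K_i)$, records $\bF_i$ and sends the column index $K_i$. The listener records $\hat\bF_i$. At the end, terminal $k$ draws $\bY_k$ from $p(\by_k|\bF,\bX_k)$, again using its own copy.

A terminal's copy is a function of its source, $\omega$ and the messages. So for fixed lists this is a code in the sense of Section \ref{sec:problem}. Terminal 1 sends at most $nR_{12}+r(n\delta+1)\le n(R_{12}+2r\delta)$ bits, and likewise for terminal 2.

\medskip
\emph{Part (2) of the proof: Random tables.}
Define the \emph{ideal run} as the same procedure, with the same randomness, except that the listener records $\bF_i$ in place of $\hat\bF_i$. All random variables in the rest of this section refer to the ideal run. The code has the same outputs unless $\hat\bF_i\ne\bF_i$ for some $i$.

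The variables $(\bX,Z_{[1:i]},J_{[1:i]})$ determine $\bF_{[1:i]}$. The tables used after round $i$ are independent of these variables and of each other. Applying the first claim of Lemma \ref{le:match} to each later round, and using \eqref{eq:factor}, we get for every $i\in[0:r]$:
\begin{equation}\label{eq:exact}
\text{given }(\bX,Z_{[1:i]},J_{[1:i]}),\quad(\bF_{[i+1:r]},\bY)\sim p(\bff_{[i+1:r]},\by|\bX,\bF_{[1:i]}).
\end{equation}
The case $i=0$ says that $(\bX,\bF,\bY)$ is exactly i.i.d.\ with law $p$. Therefore
\[
A_i=\log\frac{p(\bF_i|\bF_{[1:i-1]},\bX_{(i)})}{p(\bF_i|\bF_{[1:i-1]},\bX_{(i+1)})},\qquad
B_i=\log\frac{p(\bY|\bX,\bF_{[1:i]})}{p(\bY|\bX,\bF_{[1:i-1]})}
\]
are sums of $n$ i.i.d.\ terms. The terms of $A_i$ have mean $a_i$, by \eqref{eq:markov}, and those of $B_i$ have mean $b_i$. Lemma \ref{le:match}, applied given $(\bX,\bF_{[1:i-1]})$, and the weak law of large numbers yield
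\begin{equation}\label{eq:decode}
\Pr(\hat\bF_i\ne\bF_i)\le\e\min\{1,2^{A_i-n(a_i+\delta)}\}\to0 .
\end{equation}

\medskip
\emph{Part (3) of the proof: Fixing the tables.}
Let $P_i$ be the conditional pmf of $(\bX,\bY)$ given $Z_{[1:i]}$. Then $P_0=q(\bx,\by)$, and $P_r$ is the law of the ideal run with all lists fixed. We show that consecutive $P_i$ are close.

Fix $i\ge1$ and let $u=(\bx,\bff_{[1:i-1]})$ range over the values with $p(u)>0$. Let $W(u)$ be the probability that $(\bX,\bF_{[1:i-1]})=u$, given $Z_{[1:i-1]}$. Let $\Phi_j(u)$ be the sequence that the speaker selects from the table $Z_{i,j}$ in situation $u$. The pair $(Z_i,J_i)$ is independent of everything that precedes round $i$, and $J_i$ is uniform and independent of $Z_i$. So \eqref{eq:exact}, for $i-1$ and for $i$, gives
\[
P_{i-1}(\bx,\by)=\sum_{\bff_{[1:i-1]}}W(u)\,p(\by|u),\qquad
P_i(\bx,\by)=\sum_{\bff_{[1:i-1]}}W(u)\,\frac1{L_i}\sum_{j=1}^{L_i}p(\by|u,\Phi_j(u)).
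\]
The weight $W(u)$ depends only on $Z_{[1:i-1]}$ and has mean $p(u)$. The $\Phi_j(u)$ depend only on $Z_i$, and by Lemma \ref{le:match} they are i.i.d.\ in $j$ with law $p(\bff_i|u)$. We use the triangle inequality and the independence of the lists, and then Lemma \ref{le:cover} with $\pi=p(\bff_i,\by|u)$ and $\gamma=2^{n(b_i+\delta/2)}$:
\begin{align}
\e\tv{P_i-P_{i-1}}&\le\sum_up(u)\;\e\Big\|\frac1{L_i}\sum_{j=1}^{L_i}p(\by|u,\Phi_j(u))-p(\by|u)\Big\|\nonumber\\
&\le\Pr\big(B_i>n(b_i+\delta/2)\big)+2^{-n\delta/4}\to0 .\label{eq:step}
\end{align}
For fixed lists, the pmf induced by the code is within $\sum_i\Pr(\hat\bF_i\ne\bF_i|Z_{[1:r]})$ of $P_r$. Averaged over the lists, the error of the code is therefore at most
\[
\sum_{i=1}^r\Big(\Pr(\hat\bF_i\ne\bF_i)+\e\tv{P_i-P_{i-1}}\Big),
\]
which tends to zero by \eqref{eq:decode} and \eqref{eq:step}. For each $n$, choose lists that do no worse than the average. \qed

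\section{Converse}\label{sec:conv}
Take any $(n,R_0,R_{12},R_{21})$ code, and write $D_i=(\omega,C_{[1:i]})$ and $D=D_r$. We prove \eqref{eq:region} for blocks, pass to single letters, and let the error tend to zero.

\subsection{Mutual information bounds}
Let $e_0=H(\omega)\le nR_0$ and $e_i=H(C_i|D_{i-1}\bX)\ge0$. Then
\[
H(C_i)\ge H(C_i|D_{i-1}\bX_{(i+1)})=I(C_i;\bX_{(i)}|D_{i-1}\bX_{(i+1)})+e_i .
\]
In the chain rule for $I(\bX_1;D|\bX_2)$, the terms of $\omega$ and of the even messages vanish. The same holds for $I(\bX_2;D|\bX_1)$ with the odd messages. Also, $\omega$ is independent of $\bX$. Hence
\begin{equation}\label{eq:block}
\begin{gathered}
nR_{12}\ge I(\bX_1;D|\bX_2)+\sum_{i\text{ odd}}e_i,\qquad
nR_{21}\ge I(\bX_2;D|\bX_1)+\sum_{i\ge2\text{ even}}e_i,\\
e_0+e_1+\dots+e_i=H(D_i|\bX)\ge I(D_i;\bY|\bX).
\end{gathered}
\end{equation}

\subsection{Epsilon rate region}
\begin{lemma}\label{le:eps}
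Suppose the code has error at most $\epsilon\le\frac12$, and let $g(\epsilon)=h_b(\epsilon)+\epsilon\log N$. Then there is a protocol pmf with $\tv{p(x,y)-q(x,y)}\le\epsilon$ for which \eqref{eq:region} holds with $I_3$ and $I_4$ each reduced by $2g(\epsilon)$.
\end{lemma}
\begin{proof}
Let $Q$ be uniform on $[1:n]$ and independent of all else. Let $G$ consist of $Q$, the symbols $X_1(t)$ with $t>Q$, and the symbols $X_2(t)$ with $t<Q$. Let $p$ be the law of
\begin{equation}\label{eq:aux}
X=X(Q),\qquad Y=Y(Q),\qquad F_1=(G,\omega,C_1),\qquad F_i=C_i\quad(i>1).
\end{equation}
Appendix \ref{apx:markov} checks that $p$ is a protocol pmf. Selecting a random coordinate cannot increase total variation, so $p(x,y)$ is within $\epsilon$ of $q$.

Expand $H(\bX_1|D\bX_2)$ by the chain rule backward in time, and expand $H(\bX_2|D\bX_1)$ and $H(\bY|D_i\bX)$ forward in time. In each case the conditioning of the $t$-th term contains the symbols that form $G$ when $Q=t$. Discarding surplus conditioning gives
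\[
H(\bX_1|D\bX_2)\le nH(X_1|FX_2),\quad H(\bX_2|D\bX_1)\le nH(X_2|FX_1),\quad H(\bY|D_i\bX)\le nH(Y|F_{[1:i]}X).
\]
As $\bX$ is i.i.d., the first two bounds say that $I(\bX_1;D|\bX_2)\ge nI_1$ and $I(\bX_2;D|\bX_1)\ge nI_2$.

Two pmfs within $\epsilon$ of each other on a set of size $S$ can be coupled to disagree with probability at most $\epsilon$. By Fano's inequality their entropies differ by at most $h_b(\epsilon)+\epsilon\log S$. So $\frac1nH(\bX\bY)$ and $H(XY)$ are both within $g(\epsilon)$ of the entropy of $q(x,y)$. Since $H(\bX)=nH(X)$, it follows that $H(\bY|\bX)\ge nH(Y|X)-2ng(\epsilon)$. With the third bound above,
\[
I(D_i;\bY|\bX)\ge nI(F_{[1:i]};Y|X)-2ng(\epsilon).
\]
Insert these estimates in \eqref{eq:block}, taking $i=1$ for $R_0+R_{12}$ and $i=r$ for $R_0+R_{12}+R_{21}$.
\end{proof}

\subsection{Continuity at $\epsilon=0$}\label{sec:limit}
The next lemma is proved in Appendix \ref{apx:card}.
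\begin{lemma}\label{le:card}
Every protocol pmf can be replaced by one with $\mf_1=[1:N+3]$ and $\mf_i=[1:N+2]$ for $i>1$, without changing $p(x,y)$, $I_1$, $I_2$ or $I_3$, and without increasing $I_4$.
\end{lemma}
Take a point of the simulation rate region. There is a sequence of codes whose rates tend to this point and whose errors tend to zero. Lemmas \ref{le:eps} and \ref{le:card} turn them into protocol pmfs on one fixed finite alphabet, and a subsequence converges to some $p$ with $p(x,y)=q(x,y)$. Conditional mutual information is continuous on this simplex. Hence $p$ satisfies \eqref{eq:markov}, so $p\in T(r)$. Since $g(\epsilon)\to0$, the point satisfies \eqref{eq:region} for $p$. This proves Theorem \ref{thm:main}. \qed

\appendix
\section{Cardinality Bounds}\label{apx:card}
We prove Lemma \ref{le:card} by the usual Carath\'eodory argument, in the reweighting form used in \cite{ga2}, applied to one history at a time. Fix $i$ and a value $h$ of $F_{[1:i-1]}$ with $p(h)>0$. Give a weight $\lambda(v)\ge0$ to each value $v$ of $F_i$ with $p(h,v)>0$. Let $p_\lambda(x,f,y)$ equal $\lambda(f_i)p(x,f,y)$ if $f_{[1:i-1]}=h$, and $p(x,f,y)$ otherwise. Impose the $N$ linear equations
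\begin{equation}\label{eq:lp}
\sum_v\lambda(v)\,p(x,h,v,y)=p(x,h,y)\qquad\text{for all }(x,y).
\end{equation}
They preserve the law of $(X,F_{[1:i-1]},Y)$. Summed over $y$, they show that $\lambda(v)p(v|h,x_{(i)})$ is a pmf in $v$ whenever $p(h,x_{(i)})>0$. So $p_\lambda$ has the form \eqref{eq:factor} and is a protocol pmf.

Reweighting does not change the law of $(X,Y)$ given any surviving value of $F$. Hence
\[
I_1=H(X_1|X_2)-\sum_fp_\lambda(f)H(X_1|X_2,F=f)
\]
is affine in $\lambda$, and so are $I_2$ and $I_4$. If $i=1$, the same reasoning applies to $I_3$. If $i>1$, then $I_3$ is constant.

Add to \eqref{eq:lp} the equations that hold $I_1$ and $I_2$, and for $i=1$ also $I_3$, at their original values. There are now $m=N+2$ equations, or $m=N+3$ if $i=1$. Their non-negative solutions form a polytope, which contains $\lambda\equiv1$ and is bounded because $\sum_v\lambda(v)p(h,v)=p(h)$. The minimum of $I_4$ is attained at a vertex, and a vertex has at most $m$ nonzero coordinates. Replace $p$ by the corresponding $p_\lambda$.

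Do this for every $i$ and every surviving $h$. The support only shrinks, so no step undoes an earlier one. Finally, for each history, rename the surviving values of the next symbol as $1,2,\dots$. This relabels each $F_{[1:i]}$ bijectively, so it affects neither \eqref{eq:markov} nor $I_1,\dots,I_4$. \qed

\section{Proof of the Markov Chains for \eqref{eq:aux}}\label{apx:markov}
The argument is the embedding used for direct sums in communication complexity \cite{bbcr,br}. Condition on a value $w$ of $(G,\omega)$. The source symbols not fixed by $w$ are $V_1=(X_1(t):t<Q)$, the pair $X$, and $V_2=(X_2(t):t>Q)$. These three groups belong to disjoint sets of times, so they are conditionally independent, and $X\sim q(x)$ for every $w$. The block $\bX_k$ is a function of $(w,X_k,V_k)$.

Multiply the encoders of the first $i$ rounds. Average those of terminal 1 over $V_1$ and those of terminal 2 over $V_2$. The result has the form
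\[
p(x,c_{[1:i]}|w)=q(x)\,\phi_i(w,x_1,c_{[1:i]})\,\psi_i(w,x_2,c_{[1:i]}).
\]
For odd $i$, the factor $\psi_i$ does not involve $c_i$. The law of $C_i$ given $(w,x,c_{[1:i-1]})$ is then proportional to $\phi_i$, so it does not depend on $x_2$. Even $i$ is symmetric. Since $(G,\omega)$ is independent of $X$, this gives the chains for $F_1,\dots,F_r$.

Including the decoders in the two products gives
\[
p(x,c_{[1:r]},y|w)=q(x)\,\phi(w,x_1,c_{[1:r]},y_1)\,\psi(w,x_2,c_{[1:r]},y_2).
\]
Thus $p(y|f,x)=p(y_1|f,x_1)p(y_2|f,x_2)$, which gives the last two chains of \eqref{eq:markov}. \qed

\section{Proof of Theorem \ref{thm:emp}}\label{apx:emp}
For achievability, use the code of Section \ref{sec:ach} with every $L_i=1$, so that no shared or attached bits are needed. By Part (2), the ideal run is i.i.d.\ and the code agrees with it with probability tending to one. So the expected distance between the empirical pmf and $q$ tends to zero. Choose tables that do no worse than the average.

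For the converse, the proof of Lemma \ref{le:eps} gives $R_{12}\ge I_1$ and $R_{21}\ge I_2$ for every code, whatever its error. The law of $(X(Q),Y(Q))$ is the expected empirical pmf, which tends to $q$. Now take the limit as in Section \ref{sec:limit}. \qed

\begin{thebibliography}{99}
\bibitem{wyner} A. D. Wyner, ``The common information of two dependent random variables,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, 1975.
\bibitem{bsst} C. H. Bennett, P. W. Shor, J. A. Smolin and A. V. Thapliyal, ``Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, 2002.
\bibitem{cuff} P. Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{bdhsw} C. H. Bennett, I. Devetak, A. W. Harrow, P. W. Shor and A. Winter, ``The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
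\bibitem{ga} A. Gohari and V. Anantharam, ``Generating dependent random variables over networks,'' \emph{IEEE Inf. Theory Workshop}, 2011.
\bibitem{ma} N. Ma and P. Ishwar, ``Some results on distributed source coding for interactive function computation,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{yga} M. H. Yassaee, A. Gohari and M. R. Aref, ``Channel simulation via interactive communications,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015; arXiv:1203.3217.
\bibitem{stw} M. Sudan, H. Tyagi and S. Watanabe, ``Communication for generating correlation: A unifying survey,'' arXiv:1904.09563.
\bibitem{osrb} M. H. Yassaee, M. R. Aref and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{br} M. Braverman and A. Rao, ``Information equals amortized communication,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
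\bibitem{pt} G. Padda and D. Touchette, ``Round-preserving asymptotic compression of prior-free interactive protocols,'' arXiv:2507.13464.
\bibitem{la} C. T. Li and V. Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, 2021; arXiv:1812.03616.
\bibitem{le} C. T. Li and A. El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{hv} T. S. Han and S. Verd\'u, ``Approximation theory of output statistics,'' \emph{IEEE Trans. Inf. Theory}, vol. 39, 1993.
\bibitem{newman} I. Newman, ``Private vs.\ common random bits in communication complexity,'' \emph{Inform. Process. Lett.}, vol. 39, 1991.
\bibitem{kaspi} A. H. Kaspi, ``Two-way source coding with a fidelity criterion,'' \emph{IEEE Trans. Inf. Theory}, vol. 31, 1985.
\bibitem{cpc} P. Cuff, H. Permuter and T. M. Cover, ``Coordination capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
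\bibitem{ga2} A. Gohari and V. Anantharam, ``Evaluation of Marton's inner bound for the general broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{bbcr} B. Barak, M. Braverman, X. Chen and A. Rao, ``How to compress interactive communication,'' \emph{SIAM J. Comput.}, vol. 42, 2013.
\end{thebibliography}
\end{document}
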